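\documentclass[10pt,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\SK}{S(X;Y\|Z)}
\newcommand{\II}{I(X\wedge Y\!\downarrow\! Z)}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{How Many Erasures Make a Secret Key Possible?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two terminals observe correlated signals and discuss them in public. An
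eavesdropper hears the discussion and sees each signal with some of its
symbols erased. When can the terminals agree on a secret key at a positive
rate? For bits that are erased independently, this is the one scenario of
Maurer and Wolf (1999) in which they left the answer open. We give the exact
answer, as a single polynomial inequality. It holds for every joint
distribution of the two erasures and for every source in which one terminal
is binary. The threshold is not the one at which the intrinsic information
vanishes, so the scenario of Maurer and Wolf contains bound information. The
converse lets the eavesdropper estimate, without bias and without excess
variance, every function of a variable that separates the terminals. For
arbitrary alphabets and simultaneous erasures, we locate the threshold within
a factor that depends only on the alphabet sizes, and show that it can exceed
the threshold of the intrinsic information by an unbounded factor.
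\end{abstract}

\section{Introduction}

Two terminals hold correlated random strings, and a fraction of the symbols of
each string leaks to an eavesdropper. The terminals do not know which symbols
have leaked, and all that they say to each other is overheard. How much
leakage can they tolerate and still produce a secret key (SK)? As an example,
let the strings be uniformly random and disagree in each position with
probability $1/4$. Let each bit of each string leak with probability $r$,
independently of the others. The repetition protocol of Maurer \cite{Mau93}
yields a key for $r<1-1/\sqrt3\approx0.423$. We show that a key can be
generated at a positive rate if and only if
\[
r<\frac{9-\sqrt{33}}{6}\approx0.543 .
\]

In general, the terminals and the eavesdropper observe independent and
identically distributed (i.i.d.) repetitions of random variables (rvs) $X$,
$Y$ and $Z$, and the largest rate of an SK is the SK capacity $\SK$
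\cite{Mau93,AhlCsi93}. Maurer and Wolf \cite{MauWol99} bounded it above by the
intrinsic information and asked when it is positive. They examined three
scenarios. In the first, $X,Y,Z$ are noisy versions of one broadcast bit. In
the second, $Z$ is the pair $(X,Y)$ of bits sent through one erasure channel.
In both, the capacity turned out to be positive exactly when the intrinsic
information is. In the third, $X$ and $Y$ are sent through two independent
erasure channels. Here they found a new protocol, based on a randomized
repetition code, but no characterization. Gohari, G\"unl\"u and Kramer
\cite{GohGunKra20} later extended the solution of the second scenario to all
sources with one binary terminal. As far as we know, the third has remained
open.

We settle the third scenario, in a form that also contains the second and its
extension. The two erasures may be dependent in any way, and only one of the
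terminals needs to be binary. The source enters the answer through one number,
its Birkhoff contraction coefficient.

The achievability part is a short computation along the lines of the protocol
of Maurer and Wolf. Our main contribution is the converse. It cannot come from
the intrinsic information, which we show to be positive at the threshold.
Instead we construct a rv $J$ that makes $X$ and $Y$ conditionally
independent. The eavesdropper cannot simulate $J$, but she can estimate every
function of $J$ without bias and with no more than its own variance. The
threshold is a ruled surface in the simplex of erasure probabilities, so it
suffices to construct $J$ on the faces of the simplex, where we do so
explicitly.

Sources with zero SK capacity and positive intrinsic information are said to
have \emph{bound information}. Their existence was conjectured in
\cite{GisWol00} and proved recently by Pauwels, Gisin and Renner
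\cite{PauGisRen26}, using a comparison of eavesdroppers from
\cite{GohAna10,GohGunKra20}. The criterion of unbiased estimation that we use
is due to Sun, Bhatti and Elkouss \cite{SunBhaElk26}. With it, they and Mishra
and Senthilkumar \cite{MisSen26} found the thresholds of classical
post-processing for the six-state and BB84 protocols. A reduction by convexity
also appears in \cite{MisSen26}. The thresholds determined in
\cite{SunBhaElk26,MisSen26} are those of plain repetition. Ours lies beyond it.

Section \ref{s:main} states the problem and the main result, and Section
\ref{s:tools} collects the tools. Achievability is shown in Section
\ref{s:ach}. The converse is proved in Section \ref{s:faces} on the faces of
the simplex and in Section \ref{s:conv} in general. Section \ref{s:bound}
treats bound information, and Section \ref{s:general} arbitrary alphabets.
Section \ref{s:disc} applies the result to other leakage channels and says
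what is left open.

\section{Main Result}\label{s:main}

Let $X$ and $Y$ take values in finite sets $\cX$ and $\cY$, each with at least
two elements. Their joint probability mass function (pmf) $p$ has positive
marginals. Mutual information is written $I(\cdot\wedge\cdot)$. We say that a
rv $J$ \emph{separates} $X$ and $Y$ if they are conditionally independent
given $J$. Equivalently, $\PP(x,y,j)$ is, for each $j$, a function of $x$
times a function of $y$.

\begin{definition}
Let $\pi=(e,a,b,c)$ be a probability vector. In the \emph{erasure source}
$(p,\pi)$, the eavesdropper's observation $Z$ consists of
\begin{center}
\begin{tabular}{ll}
nothing, & with probability $e$,\\
$X$ alone, & with probability $a$,\\
$Y$ alone, & with probability $b$,\\
both $X$ and $Y$, & with probability $c$.
\end{tabular}
\end{center}
Which of these four \emph{patterns} occurs is independent of $(X,Y)$ and is
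part of $Z$.
\end{definition}

\begin{definition}
Terminals $1$ and $2$ observe $X^n$ and $Y^n$ and have independent local
randomness $W_1$ and $W_2$. They communicate interactively for any finite
number of rounds, with transcript $\bF$. They then compute
$K_1=K_1(X^n,W_1,\bF)$ and $K_2=K_2(Y^n,W_2,\bF)$, with values in a finite set
$\cK_n$. A rate $R$ is achievable if there are such protocols with
$\liminf_n\frac1n\log|\cK_n|\ge R$, with $\PP(K_1\ne K_2)\to0$, and with the
variational distance between $\PP_{K_1Z^n\bF}$ and
$\PP_{\rm unif}\times\PP_{Z^n\bF}$ tending to $0$. The \emph{SK capacity}
$\SK$ is the supremum of the achievable rates.
\end{definition}

\begin{remark*}
The weak secrecy requirement used in \cite{MauWol99,GohGunKra20} gives the
same capacity \cite{MauWol00}.
\end{remark*}

We measure the dependence of $X$ and $Y$ by
\begin{equation}\label{e:rho}
\theta=\min\sqrt{\frac{p(x,y')\,p(x',y)}{p(x,y)\,p(x',y')}},\qquad
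\rho=\frac{1-\theta}{1+\theta},
\end{equation}
where the minimum is over all $x,x',y,y'$ with a positive denominator. The
number $\rho$ is Birkhoff's contraction coefficient \cite{Bir57}. It is $0$ if
and only if $X$ and $Y$ are independent, and $1$ if and only if $p$ has a zero
entry. For uniform bits that disagree with probability $\epsilon\le1/2$, it is
$1-2\epsilon$.

\begin{theorem}\label{t:main}
An erasure source has $\SK>0$ if
\begin{equation}\label{e:main}
4\rho^2e>(1-\rho^2)\big[(1-e)c+(1-\rho^2)ab\big].
\end{equation}
If $X$ or $Y$ is binary, then $\SK>0$ only if \eqref{e:main} holds.
\end{theorem}

For $a=b=0$, condition \eqref{e:main} reduces to $e>\theta$, the threshold of
\cite{MauWol99,GohGunKra20}. The third scenario of \cite{MauWol99} is the case
$\pi=(\bar r\bar s,\,r\bar s,\,\bar rs,\,rs)$, where $\bar r=1-r$ and
$\bar s=1-s$.

\begin{corollary}
Let $X$ or $Y$ be binary. Suppose that the eavesdropper receives $X$ with
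probability $r$ and, independently, $Y$ with probability $s$. Then $\SK>0$ if
and only if
\begin{equation}\label{e:indep}
rs\,(1-\rho^2)(1-\rho^2\bar r\bar s)<4\rho^2\bar r\bar s .
\end{equation}
\end{corollary}

A second form of \eqref{e:main} is used in the proofs. Put $u=1-\rho^2$ and
\begin{equation}\label{e:G}
\begin{aligned}
G_X&=a+c+\rho^2b=1-e-ub,\\
G_Y&=b+c+\rho^2a=1-e-ua .
\end{aligned}
\end{equation}
Since $a+b=1-e-c$, we have
\[
G_XG_Y=\rho^2(1-e)^2+u\big[(1-e)c+uab\big].
\]
Hence \eqref{e:main} is equivalent to
\begin{equation}\label{e:alt}
G_XG_Y<\rho^2(1+e)^2 ,
\end{equation}
and the two have the same cases of equality. In those cases we say that $\pi$
is \emph{critical}.

\section{Technical Tools}\label{s:tools}

Achievability rests on a criterion from \cite{GohGunKra20}. For functions $f$
on $\cX$ and $g$ on $\cY$, write
\[
P_z(f,g)=\sum_{x,y}f(x)g(y)\PP(x,y,z)
\]
and $P(f,g)=\sum_zP_z(f,g)$.

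\begin{lemma}\label{l:test}
If there are nonnegative functions $f_1,f_2,g_1,g_2$ with
\begin{equation}\label{e:test}
\sum_z\sqrt{P_z(f_1,g_1)P_z(f_2,g_2)}>\sqrt{P(f_1,g_2)P(f_2,g_1)},
\end{equation}
then $\SK>0$.
\end{lemma}

{\it Proof.} If $f_1,f_2$ are the indicators of two disjoint sets, and
likewise $g_1,g_2$, this is the case $n=1$ of \cite[Theorem 4 and Remark
1]{GohGunKra20}. In general, adding a small constant to each function
preserves \eqref{e:test}, and so does rescaling. We may thus assume that the
functions are positive, with $f_1+f_2\le1$ and $g_1+g_2\le1$. Terminal $1$
replaces $x$ by the label $i\in\{1,2\}$ with probability $f_i(x)$, and by $0$
otherwise. Terminal $2$ does the same with $g_1,g_2$. The first case applies
to the labels. \qed

The converse rests on the following notion.

\begin{definition}\label{d:em}
Let $J$ be obtained from $(X,Y)$ through a channel with a finite output set
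$\cJ$. We say that $Z$ \emph{emulates} $J$ if there is a linear map
$T:\mathbb{R}^{\cJ}\to\mathbb{R}^{\cZ}$ such that, for all
$\varphi\in\mathbb{R}^{\cJ}$ and all $(x,y)$ with $p(x,y)>0$,
\begin{align}
\EE[T\varphi(Z)\mid x,y]&=\EE[\varphi(J)\mid x,y],\label{e:mean}\\
\EE[(T\varphi(Z))^2\mid x,y]&\le\EE[\varphi(J)^2\mid x,y].\label{e:var}
\end{align}
A source is \emph{certified} if $Z$ emulates some $J$ that separates $X$ and
$Y$.
\end{definition}

Given \eqref{e:mean}, the second moments in \eqref{e:var} may be taken about
any constant. The next lemma is the classical case of the criterion of
\cite{SunBhaElk26}, in the form given in \cite[Lemma 1]{MisSen26}. We include
their short proof.

\begin{lemma}\label{l:zero}
Let the source be certified. For every $n$ and every protocol with
$K_1,K_2\in\{-1,1\}$, there is a function $\hat K$ of $(Z^n,\bF)$ with
\[
\PP(\hat K\ne K_1)\le4\,\PP(K_1\ne K_2).
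\]
In particular, $\SK=0$.
\end{lemma}

{\it Proof.} Generate $J^n$ from $(X^n,Y^n)$ letter by letter, with fresh
randomness. The map $T^{\otimes n}$ satisfies \eqref{e:mean} and \eqref{e:var}
for $n$-letter functions. For \eqref{e:mean} this follows by linearity from
the case of product functions. For \eqref{e:var} it holds because inequalities
between positive semidefinite forms are preserved by tensor products.

Given $J^n$, the pairs $(X^n,W_1)$ and $(Y^n,W_2)$ are independent.
Interactive communication preserves independence (\cite[Lemma
2.2]{AhlCsi93}, \cite[Section V]{TyaNar13}), so $K_1$ and $K_2$ are
independent given $(J^n,\bF)$. Let
\[
\varphi_\bi(j^n)=\EE[K_2\mid J^n=j^n,\bF=\bi],
\]
with the value $0$ where this is undefined. Then $|\varphi_\bi|\le1$ and
$\EE[K_1\varphi_\bF(J^n)]=\EE[K_1K_2]$.

Put $H=(T^{\otimes n}\varphi_\bF)(Z^n)$. Conditioning on $(X^n,Y^n,W_1,W_2)$
fixes $\bF$ and $K_1$, and leaves $Z^n$ and $J^n$ distributed according to
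their channels. Hence $\EE[K_1H]=\EE[K_1K_2]$ and $\EE[H^2]\le1$, so that
\[
\EE[(K_1-H)^2]\le2-2\,\EE[K_1K_2]=4\,\PP(K_1\ne K_2).
\]
Let $\hat K$ be the sign of $H$, with ties broken arbitrarily. An error forces
$(K_1-H)^2\ge1$, which proves the bound.

If a positive rate were achievable, splitting $\cK_n$ into two nearly equal
halves would give bits that agree with probability tending to $1$ and that the
eavesdropper guesses with probability tending to $1/2$. This contradicts the
bound. \qed

Three operations preserve certification.

\begin{lemma}\label{l:closure}
(i) If $(p,\pi)$ is certified and $p'(x,y)=f(x)g(y)p(x,y)$ is a pmf with
$f,g>0$, then $(p',\pi)$ is certified.

(ii) If $(p,(1-\eta)\pi+\eta(1,0,0,0))$ is certified for some $\eta\in[0,1]$,
then so is $(p,\pi)$.

(iii) For fixed $p$, the set of $\pi$ for which $(p,\pi)$ is certified is
convex.
\end{lemma}

{\it Proof.} For (i), keep the channel from $(X,Y)$ to $J$. Conditions
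\eqref{e:mean} and \eqref{e:var} are unchanged, and $\PP(x,y,j)$ is multiplied
by $f(x)g(y)$, so $J$ still separates.

Next, suppose that $Z'$ is obtained from $Z$ through a channel and emulates
$J$ by means of $T'$. By Jensen's inequality, $Z$ emulates $J$ by means of
$T\varphi=\EE[T'\varphi(Z')\mid Z]$. This gives (ii), since the eavesdropper
can discard her observation with probability $\eta$.

For (iii), let $\pi=\sum_i\lambda_i\pi_i$, where $(p,\pi_i)$ is certified by
$(J_i,T_i)$. Draw an index $N$ with pmf $(\lambda_i)$ and then the pattern
from $\pi_N$, independently of $(X,Y)$. The rv $J=(N,J_N)$ separates $X$ and
$Y$. The pair $Z'=(N,Z)$ emulates it, by applying $T_N$ to $\varphi(N,\cdot)$.
Finally, $Z'$ can be obtained from $Z$ by drawing $N$ from its conditional pmf
given the pattern. \qed

\section{Achievability Proof of Theorem \ref{t:main}}\label{s:ach}

Assume \eqref{e:main}, so that $\rho>0$ and $e>0$. Let $x,x',y,y'$ attain the
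minimum in \eqref{e:rho}. If $\rho=1$, take $f_1,f_2,g_1,g_2$ to be the
indicators of $x,x',y,y'$. The right side of \eqref{e:test} is then $0$, and
the left side is at least $e\sqrt{p(x,y)p(x',y')}>0$.

Now let $0<\rho<1$. Rename $x$ and $y$ as $+1$, and $x'$ and $y'$ as $-1$.
Positive $2\times2$ matrices with the same cross-ratio differ by a scaling of
rows and columns. So there are $f,g\ge0$, vanishing outside these symbols,
such that
\begin{equation}\label{e:dsbs}
f(x)g(y)p(x,y)=\frac{1+\rho xy}{4},\qquad x,y\in\{-1,1\}.
\end{equation}
In the rest of this section, expectations refer to the erasure source with the
pmf \eqref{e:dsbs} and the given $\pi$.

For $\alpha,\beta>0$, let $h(Z)=\EE[\alpha X+\beta Y\mid Z]$. In the four
patterns, $h$ equals
\begin{equation}\label{e:h}
0,\quad(\alpha+\beta\rho)X,\quad(\beta+\alpha\rho)Y,\quad\alpha X+\beta Y,
\end{equation}
respectively. Therefore
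\begin{equation}\label{e:h2}
\EE[h^2]-4\alpha\beta\rho=\alpha^2G_X+\beta^2G_Y-2\alpha\beta\rho(1+e).
\end{equation}
By \eqref{e:alt}, we can choose $\alpha,\beta>0$ that make this negative.

For small $t>0$, take
\[
f_{1,2}(x)=f(x)(1\pm t\alpha x),\qquad g_{1,2}(y)=g(y)(1\pm t\beta y).
\]
The right side of \eqref{e:test} equals $1-t^2\alpha\beta\rho$. The left side
equals
\begin{align*}
&\EE\sqrt{\big(1+t^2\alpha\beta\,\EE[XY\mid Z]\big)^2-t^2h^2}\\
&\qquad=1+t^2\big(\alpha\beta\rho-\tfrac12\EE[h^2]\big)+O(t^4).
\end{align*}
Since $\EE[h^2]<4\alpha\beta\rho$, inequality \eqref{e:test} holds for all
small $t$, and Lemma \ref{l:test} applies. \qed

\begin{remark*}
Plain repetition corresponds to indicators of single symbols in
\eqref{e:test}, and needs $e>\theta$. Above, the labels are made almost
independent of the symbols before they are repeated. Randomizing the code in
such a way is the idea of \cite{MauWol99}.
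\end{remark*}

\section{Converse Proof of Theorem \ref{t:main} When a Pattern Is Absent}
\label{s:faces}

\begin{proposition}\label{p:faces}
Let $X$ be binary and $0<\rho<1$. If $\pi$ is critical and has a zero entry,
then $(p,\pi)$ is certified.
\end{proposition}

{\it Proof.} Let $\cX=\{-1,1\}$. The largest and smallest of the odds
$p(1,y)/p(-1,y)$ have the ratio $\theta^{-2}$. By Lemma \ref{l:closure}(i), we
may rescale a row of $p$ so that all the odds lie in $[\theta,1/\theta]$. Then
\begin{equation}\label{e:norm}
p(x,y)=p_Y(y)\,\frac{1+xm_y}{2},\qquad|m_y|\le\rho .
\end{equation}
There are three cases.

\medskip
\noindent{\it Case 1: $e=0$.} The rv $Z$ always determines $X$ or $Y$, so it
separates them. Take $J=Z$.

\medskip
\noindent{\it Case 2: $e>0$ and $ab=0$.} Let $V=X$ if $b=0$, and $V=Y$
otherwise. The eavesdropper sees $V$ whenever she sees anything. Criticality
reads $u(1-e)c=4\rho^2e$, so $c>0$. Put
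\[
k=\frac{1-e}{1+e},\qquad w=1-k,\qquad\tau=\frac{1+k}{2}.
\]
Then
\begin{equation}\label{e:c2}
(1-e)\tau=k,\qquad\frac1c=\frac{uk}{2\rho^2w}.
\end{equation}
From $c\le1-e$ we get $4\rho^2e\le u(1-e)^2$, that is, $k\ge\rho$.

Given $(x,y)$, write $\sigma=xm_y$. Let $J$ be a new symbol $*$ with
probability $w/(1+\sigma)$, which is at most $1$, and let $J=V$ otherwise. By
\eqref{e:norm}, $\PP(x,y,*)=p_Y(y)w/2$. Every other value of $J$ fixes $X$ or
$Y$. Hence $J$ separates $X$ and $Y$. Also,
\[
\PP(J=V\mid x,y)=k+d,\qquad d=\frac{w\sigma}{1+\sigma}.
\]

Let $\xi(Z)$ be $0$ if nothing is seen, $\tau$ if $V$ alone is seen, and
$\tau+d/c$ if both symbols are seen. Define
\[
T\varphi(Z)=\varphi(*)+\xi(Z)\big(\varphi(V)-\varphi(*)\big),
\]
which is a function of $Z$. By \eqref{e:c2}, $\EE[\xi\mid x,y]=k+d$, and this
gives \eqref{e:mean}. Taking second moments about $\varphi(*)$, we see that
\eqref{e:var} follows from $\EE[\xi^2\mid x,y]\le k+d$. Using \eqref{e:c2}
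again,
\begin{align*}
\EE[\xi^2\mid x,y]-(k+d)&=k\tau+2\tau d+\frac{d^2}{c}-k-d\\
&=-\frac{kw}{2}+kd+\frac{d^2}{c}\\
&=\frac{kw}{2(1+\sigma)^2}\Big(\frac{\sigma^2}{\rho^2}-1\Big),
\end{align*}
which is at most $0$ by \eqref{e:norm}.

\medskip
\noindent{\it Case 3: $c=0$ and $e,a,b>0$.} We proceed in three steps.

\noindent{\it Step 1.} We first parametrize $\pi$. Define $\gamma>0$ by
$G_X=\gamma^2(1+e)$. Criticality gives $G_Y=\rho^2(1+e)/\gamma^2$. Adding
these two equations and using $a+b=1-e$ yields
\[
1+e=\frac{2\gamma^2(1+\rho^2)}{(1+\gamma^2)(\gamma^2+\rho^2)} .
\]
Solving them for $a$ and $b$ then yields
\begin{equation}\label{e:ab}
a=\frac{2(\gamma^2-\rho^2)}{u(1+\gamma^2)},\qquad
b=\frac{2\rho^2(1-\gamma^2)}{u(\gamma^2+\rho^2)} .
\end{equation}
Since $a,b>0$, we have $\rho<\gamma<1$.

\noindent{\it Step 2.} Next we construct $J$, with values in the disjoint
union of $\{-1,1\}$ and $\cY$. Fix $y$, write $m=m_y$, and put
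\begin{align*}
A&=\frac{\gamma^2-\rho^2}{\gamma u},&L&=\frac{1-\gamma^2}{u},\\
q_y&=L\,\frac{\rho^2-m^2}{\gamma^2-m^2},&
B_y&=L\,\frac{m(\gamma^2-\rho^2)}{\gamma(\gamma^2-m^2)} .
\end{align*}
Given $(x,y)$, let $J=y$ with probability $q_y$, and let $J=j\in\{-1,1\}$ with
probability
\begin{equation}\label{e:J}
\frac A2\,\frac{(1-mx)(1+j\gamma x)}{\gamma-jm}
=\frac{1-q_y+j(Ax+B_y)}{2}.
\end{equation}
To verify the equality, use $x^2=j^2=1$ to write the left side as
\[
\frac A2\Big(jx+\frac{\gamma(1-m^2)+jm(1-\gamma^2)}{\gamma^2-m^2}\Big),
\]
and note that
\[
u(\gamma^2-m^2)-(1-\gamma^2)(\rho^2-m^2)=(\gamma^2-\rho^2)(1-m^2).
\]
The left side of \eqref{e:J} is positive and $q_y\ge0$. The right side shows
that the three probabilities sum to $1$. By \eqref{e:norm},
\[
\PP(x,y,j)=\frac{A\,p_Y(y)(1-m_y^2)}{4(\gamma-jm_y)}\,(1+j\gamma x),
\qquad j=\pm1 ,
\]
which is a product. The remaining values of $J$ fix $Y$. So $J$ separates $X$
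and $Y$.

\noindent{\it Step 3.} Finally we construct $T$. Write
$\varphi(\pm1)=\varphi_0\pm\delta$ and $\varphi(y)=\varphi_0+\Delta_y$. Define
\[
T\varphi(Z)=\varphi_0+
\begin{cases}
0,&\text{nothing is seen},\\
A\delta x/a,&x\text{ alone is seen},\\
(B_y\delta+q_y\Delta_y)/b,&y\text{ alone is seen}.
\end{cases}
\]
By \eqref{e:J}, both sides of \eqref{e:mean} equal
$\varphi_0+(Ax+B_y)\delta+q_y\Delta_y$. With second moments taken about
$\varphi_0$, condition \eqref{e:var} becomes
\begin{equation}\label{e:goal}
(B_y\delta+q_y\Delta_y)^2\le b\,(C_y\delta^2+q_y\Delta_y^2),
\end{equation}
where $C_y=1-A^2/a-q_y$. From \eqref{e:ab},
\[
1-\frac{A^2}{a}=L\,\frac{\gamma^2+\rho^2}{2\gamma^2},\qquad
b=L\,\frac{2\rho^2}{\gamma^2+\rho^2}.
\]
It follows that
\begin{align*}
C_y&=\frac{L(\gamma^2-\rho^2)(\gamma^2+m^2)}{2\gamma^2(\gamma^2-m^2)}>0,\\
b-q_y&=\frac{L(\gamma^2-\rho^2)(\rho^2+m^2)}{(\gamma^2+\rho^2)(\gamma^2-m^2)} .
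\end{align*}
Thus $B_y^2\le C_y(b-q_y)$ is equivalent to
\[
2m^2(\gamma^2+\rho^2)\le(\gamma^2+m^2)(\rho^2+m^2).
\]
This is true, since the right side exceeds the left by
$(\gamma^2-m^2)(\rho^2-m^2)\ge0$. Hence $B_y^2/C_y+q_y\le b$. By the
Cauchy--Schwarz inequality,
\[
(B_y\delta+q_y\Delta_y)^2\le\Big(\frac{B_y^2}{C_y}+q_y\Big)
(C_y\delta^2+q_y\Delta_y^2),
\]
and \eqref{e:goal} follows. \qed

\section{Converse Proof of Theorem \ref{t:main} for Arbitrary $\pi$}
\label{s:conv}

Condition \eqref{e:main} is symmetric in $a$ and $b$, so we may assume that
$X$ is binary. Suppose that \eqref{e:main} fails. By Lemma \ref{l:zero}, it
suffices to show that $(p,\pi)$ is certified. If $\rho=0$, take $J$ constant.
If $\rho=1$, then $e=0$, and we take $J=Z$. So let $0<\rho<1$.

Condition \eqref{e:main} holds at $(1,0,0,0)$. By continuity, the segment from
$\pi$ to this point contains a critical vector. By Lemma \ref{l:closure}(ii),
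we may therefore assume that $\pi$ itself is critical.

Then $G_X>0$. Put $\kappa=G_X/(1+e)$, and consider the three linear equations
\begin{align*}
e'+a'+b'+c'&=1,\\
a'+c'+\rho^2b'&=\kappa\,(1+e'),\\
b'+c'+\rho^2a'&=\rho^2(1+e')/\kappa
\end{align*}
in the four unknowns $\pi'=(e',a',b',c')$. The vector $\pi$ is a solution.
Multiplying the last two equations shows that every nonnegative solution is
critical. The solutions include a line through $\pi$, and this line meets the
probability simplex in a closed segment. Each endpoint of the segment is
critical and has a zero entry, so Proposition \ref{p:faces} applies to it. By
Lemma \ref{l:closure}(iii), $(p,\pi)$ is certified. \qed

\section{Bound Information in the Maurer--Wolf Scenario}\label{s:bound}

The intrinsic information \cite{MauWol99} is
\[
\II=\inf I(X\wedge Y\mid J),
\]
the infimum being over all $J$ obtained from $Z$ through a channel. It is an
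upper bound on $\SK$, and a lower bound on the rate of secret bits needed to
create the source by public discussion \cite{RenWol03}. The infimum is
attained by a $J$ with at most $|\cZ|$ values \cite{ChrRenWol03}. Hence $\II$
is continuous in $\pi$, and it vanishes if and only if some $J$ obtained from
$Z$ separates $X$ and $Y$.

\begin{theorem}\label{t:bound}
Let $0<\rho<1$, and let $\pi$ be critical with $e>0$ and $a+b>0$. Then
$\II>0$.
\end{theorem}

{\it Proof.} Suppose that a rv $J$ obtained from $Z$ separates $X$ and $Y$.
This remains true when $p$ is multiplied by $f(x)g(y)$, so we may assume that
$p$ is the pmf \eqref{e:dsbs}. Take $\alpha=\sqrt{G_Y}$ and $\beta=\sqrt{G_X}$.
By criticality and \eqref{e:h2}, $\EE[h^2]=4\alpha\beta\rho$.

Put $M_1=\alpha\,\EE[X\mid J]$ and $M_2=\beta\,\EE[Y\mid J]$. Then
$\EE[h\mid J]=M_1+M_2$. Since $J$ separates, $\EE[M_1M_2]=\alpha\beta\rho$.
Therefore
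\[
\EE[h^2]=\EE[(h-M_1-M_2)^2]+\EE[(M_1-M_2)^2]+4\alpha\beta\rho ,
\]
and so $h=2M_1=2M_2$ almost surely. In particular, the event $\{h=0\}$ is
determined by $J$, and
\[
\alpha\beta\,\EE[XY\,\mathbf 1(h=0)]=\EE[M_1M_2\,\mathbf 1(h=0)]=0 .
\]
By \eqref{e:h}, $h$ vanishes when nothing is seen, and otherwise only when
$\alpha=\beta$ and two unequal symbols are seen. Thus
\[
e\rho=\mathbf 1(\alpha=\beta)\,\frac{c(1-\rho)}{2}.
\]
As $e\rho>0$, we get $\alpha=\beta$ and $c(1-\rho)=2e\rho$. Now $G_X=G_Y$, so
$a=b$ by \eqref{e:G}, and $G_X=\rho(1+e)$ by criticality. Since $1+e=2e+2a+c$,
\[
0=G_X-\rho(1+e)=a(1-\rho)^2+c(1-\rho)-2e\rho .
\]
Hence $a=b=0$, a contradiction. \qed

\begin{corollary}
Let $X$ or $Y$ be binary, let $0<\rho<1$, and let the erasures be independent
with $0<s<1$. Then equality holds in \eqref{e:indep} at a unique
$r^*\in(0,1)$. There is an $r'>r^*$ such that
\[
\SK=0<\II,\qquad r^*\le r<r'.
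\]
\end{corollary}

{\it Proof.} The left side of \eqref{e:indep} minus the right side is strictly
increasing in $r$, negative at $r=0$ and positive at $r=1$. At its root,
$e,a,b>0$. Apply Theorems \ref{t:main} and \ref{t:bound} and the continuity of
$\II$. \qed

So the equivalence between positive capacity and positive intrinsic
information, which Maurer and Wolf proved in their first two scenarios, fails
in the third for every $\rho,s\in(0,1)$.

\section{General Alphabet Converse for $a=b=0$}\label{s:general}

In this section both alphabets are arbitrary finite sets, and the two symbols
are erased together with probability $e$. It is known that $\SK>0$ for
$e>\theta$. The converse given in \cite{MauWol99,GohGunKra20} for these
sources is the vanishing of the intrinsic information. We show that $\theta$
is always within a bounded factor of the true threshold, whereas that converse
need not be.

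We use the following comparison \cite[Proposition 1]{GohGunKra20},
\cite{GohAna10}. Call $Z$ \emph{less noisy} than $J$ if
$I(U\wedge Z)\ge I(U\wedge J)$ for every joint pmf of $(U,X,Y)$, the two
channels from $(X,Y)$ being fixed. In that case
\begin{equation}\label{e:ln}
\SK\le S(X;Y\|J).
\end{equation}

\begin{theorem}\label{t:general}
Let $a=b=0$ and $\theta>0$. Then $\SK=0$ if
\begin{equation}\label{e:gen}
e\Big(|\cX||\cY|-1+\frac{(|\cX|-1)(|\cY|-1)}{\theta}\Big)\le1 .
\end{equation}
In particular, the largest $e$ for which $\SK=0$ lies between
$\theta/(2|\cX||\cY|)$ and $\theta$.
\end{theorem}

{\it Proof.} Call the elements of $\cX\times\cY$ cells. We construct a rv $J$
with one value for each unordered pair of distinct cells and one for each
single cell.

For the value $\{v,v'\}$, put the masses $e\,p(v)$ and $e\,p(v')$ on $v$ and
$v'$. If $v$ and $v'$ share a row or a column, this is already a product.
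Otherwise, let $v_1$ and $v_2$ be the other two corners of the rectangle that
they span. Put on these the masses $\zeta p(v_1)$ and $\zeta p(v_2)$, where
\[
\zeta=e\sqrt{\frac{p(v)p(v')}{p(v_1)p(v_2)}}\le\frac e\theta .
\]
The resulting $2\times2$ matrix has determinant zero, so it is a product.

Each cell belongs to $|\cX||\cY|-1$ pairs, and is one of the other two corners
for $(|\cX|-1)(|\cY|-1)$ pairs. By \eqref{e:gen}, the mass placed on a cell
$v$ is at most $p(v)$. Assign the remainder to the value $J=v$. Then $J$
separates $X$ and $Y$, so $S(X;Y\|J)=0$.

Any two inputs $v,v'$ produce the output $\{v,v'\}$ with probability $e$. So
any two rows of the channel to $J$ are at variational distance at most $1-e$.
The contraction coefficient of a channel for divergence is at most the largest
such distance \cite{Coh93}. Consequently,
\[
I(U\wedge J)\le(1-e)\,I(U\wedge X,Y)=I(U\wedge Z),
\]
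and \eqref{e:ln} gives $\SK=0$. The last assertion follows from this and
Theorem \ref{t:main}. \qed

\begin{corollary}
Let $\cX=\cY=\mathbb{Z}_3$, and let $p(x,y)$ be proportional to
$\lambda^{(y-x)\bmod3}$, where $0<\lambda<1$. Then $\SK=0<\II$ whenever
\[
\lambda^2<e\le\frac{\lambda^{3/2}}{4+8\lambda^{3/2}} .
\]
\end{corollary}

For $\lambda=1/25$, this is the interval $1/625<e\le1/508$. The ratio of the
endpoints is unbounded as $\lambda\to0$.

\medskip
{\it Proof.} In each cross-ratio of $p$, the exponent of $\lambda$ is a
multiple of $3$ between $-4$ and $4$, and the value $3$ occurs. So
$\theta=\lambda^{3/2}$, and Theorem \ref{t:general} gives $\SK=0$.

Suppose that a rv $J$ obtained from $Z$ separates $X$ and $Y$. Let $\nu$ be
the pmf of $J$ given that nothing is seen. Then
$\PP(x,x,j)\ge e\,\nu(j)\,p(0,0)$ for all $x$. Since $\PP(\cdot,\cdot,j)$ is a
product,
\[
\prod_x\PP(x,x,j)=\prod_x\PP(x,x+2,j).
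\]
Take cube roots, sum over $j$, and apply H\"older's inequality with equal
exponents, as in \cite[Section V]{TyaNar13}. This gives
\[
e\,p(0,0)\le\prod_xp(x,x+2)^{1/3}=\lambda^2p(0,0).
\]
Hence $\II>0$ for $e>\lambda^2$. \qed

\section{Discussion}\label{s:disc}

\subsection{General leakage channels}

Theorem \ref{t:main} also gives the exact worst-case answer when the
eavesdropper's two channels are arbitrary and only their strength is bounded.
Say that a channel from $X$ to $Z_1$ has \emph{contraction at most $r$} if
$I(U\wedge Z_1)\le r\,I(U\wedge X)$ for every joint pmf of $(U,X)$.

\begin{proposition}
Let $Z=(Z_1,Z_2)$, where $Z_1$ and $Z_2$ are obtained from $X$ and $Y$ through
independent channels with contraction at most $r$ and $s$. If \eqref{e:indep}
holds, then $\SK>0$. If it fails and $X$ or $Y$ is binary, then $\SK=0$ for
some such pair of channels.
\end{proposition}

{\it Proof.} Let $E_1$ and $E_2$ be the outputs of independent erasure
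channels that deliver $X$ and $Y$ with probabilities $r$ and $s$. These have
contraction at most $r$ and $s$, which gives the second claim. For the first,
use the standard argument for products of channels (see \cite{PolWu17}). For
any $U$,
\[
I(U\wedge Z_2\mid Z_1)\le s\,I(U\wedge Y\mid Z_1)=I(U\wedge E_2\mid Z_1),
\]
and likewise $I(U\wedge Z_1\mid E_2)\le I(U\wedge E_1\mid E_2)$. By the chain
rule,
\[
I(U\wedge Z_1,Z_2)\le I(U\wedge Z_1,E_2)\le I(U\wedge E_1,E_2).
\]
So $(E_1,E_2)$ is less noisy than $Z$. By \eqref{e:ln} and Theorem
\ref{t:main}, $\SK\ge S(X;Y\|E_1,E_2)>0$. \qed

\subsection{Products and larger alphabets}

A product of independent certified sources is certified, by the tensor product
of the maps $T$. Hence any finite collection of the zero-capacity sources of
Theorem \ref{t:main} has zero capacity even when its members are used jointly.
Whether this is so for all sources of zero capacity is not settled here.

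We have not determined the exact threshold when both alphabets have at least
three symbols. There \eqref{e:main} remains sufficient, and Theorem
\ref{t:general} gives a converse up to a constant factor for simultaneous
erasures. We do not know whether \eqref{e:main} is necessary. Nor do our
results give the value of $\SK$ where it is positive.

\end{document}
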